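\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\aut}{|\operatorname{Aut}(F)|}

\begin{document}
\title{\bf Edge-spectral supersaturation for three-chromatic graphs:\\ Sharp bounds and fractional exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the minimum number of copies of an $f$-vertex graph $F$ in an $m$-edge graph of large spectral radius. For color-critical graphs with $\chi(F)\ge4$, Fang, Lin and Zhai found the sharp bound at the threshold. For $\chi(F)=3$, results have been limited to special families, such as odd cycles.

For every three-chromatic graph $F$ and every large constant $q$, we determine the order of magnitude of the number of copies forced by $\rho(G)>\sqrt m+q$. If $F$ is color-critical and $q$ grows, we obtain the sharp bound
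$$N_F(G)\ge(\gamma_F-o(1))\,q^{\theta}m^{(f-\theta)/2},$$
where the rational number $\theta\ge1$ is the value of a linear program. At the threshold, we determine the optimal constant whenever $\theta=1$, and we reduce the problem to joins with an independent set whenever $\theta>1$. In the latter case the exponent need not be a multiple of $1/2$. For instance, one six-vertex graph is forced to appear $\Theta(m^{9/4})$ times at its threshold, and $\Theta(m^{7/3})$ times at any constant distance above it.
\end{abstract}

\section{Introduction}

Supersaturation problems ask how many copies of a graph $F$ appear once the extremal threshold for $F$ is passed. The general theory is due to Erd\H{o}s and Simonovits \cite{ES}. Sharp answers are known when $F$ is \emph{color-critical}, that is, when deleting some edge lowers $\chi(F)$; see Mubayi \cite{M} and Pikhurko and Yilma \cite{PY}.

Let $\rho(G)$ be the adjacency spectral radius of $G$, and let $N_F(G)$ be the number of copies of $F$ in $G$. Throughout, $F$ has $f$ vertices, none of them isolated. The edge-spectral supersaturation problem is to determine
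$$h_F(m,\lambda):=\min\{N_F(G): e(G)=m,\ \rho(G)>\lambda\}.$$
Its study goes back to Bollob\'as and Nikiforov \cite{BN} and to Ning and Zhai \cite{NZ}. Li, Liu and Zhang \cite{LLZ} posed it for all color-critical graphs, and the following theorem answers their question at the threshold when $\chi(F)\ge4$.

\begin{thm}[Fang, Lin and Zhai \cite{FLZ}]
Let $F$ be color-critical with $\chi(F)=r+1\ge4$. Then $h_F\big(m,\sqrt{2(1-1/r)m}\big)\ge(C_F-o(1))m^{(f-2)/2}$, with an explicit optimal constant $C_F>0$.
\end{thm}

Chen and Li \cite{CL} then gave a sharp bound that is linear in the spectral excess. Both results rely on the fact that the relevant graphs are close to Tur\'an graphs. For $\chi(F)=3$ this fails, since every complete bipartite graph has $\rho=\sqrt m$, however unbalanced it is. The next problem combines two questions from the end of \cite{FLZ}.

\begin{prob}[\cite{FLZ,LLZ}]\label{prob}
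Let $\chi(F)=3$. Determine $h_F(m,\lambda)$ at the threshold, and find how it depends on the excess $q=\lambda-\sqrt m$.
\end{prob}

Several special cases are known. Triangles and books are studied in \cite{CLT,NZ,ZZ}. Fang, Lin and Zhai \cite{FLZ2} found the order of magnitude at the threshold for odd cycles and for certain complete bipartite graphs with an added edge. Liu, Lou and Sun \cite{LLS} found the sharp constant for odd cycles. For bipartite $F$, see \cite{LLLZ}. Here we treat Problem \ref{prob} for general $F$.

\subsection{The order of magnitude for three-chromatic graphs}

For an independent set $I$ of $F$, put
$$e_I:=e(F-I),\qquad c_I:=f-|I|-e_I,\qquad \ell_I:=|I|-c_I.$$
Let $\mathcal I$ be the family of independent sets $I$ for which $F-I$ is a forest. For $I\in\mathcal I$, this forest has $c_I$ components. Define
$$\omega_F:=\min_{0\le y\le1/2}\ \max_{I\in\mathcal I}\ \big((1-y)|I|+y\,c_I\big).$$

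\begin{thm}\label{order}
Let $F$ be any graph with $\chi(F)=3$, and fix $q\ge16f^25^f$. If $\mathcal I\ne\varnothing$, then
$$h_F(m,\sqrt m+q)=\Theta(m^{\omega_F}).$$
If $\mathcal I=\varnothing$, then $h_F(m,\sqrt m+q)=0$ for all large $m$.
\end{thm}

\subsection{Sharp bounds for color-critical graphs}

Now let $F$ be color-critical with $\chi(F)=3$. Then $e_I\ge1$ for all $I$, with equality for some $I$. Set
$$\kappa:=\max\{\ell_I:e_I=1\},\qquad
\theta:=\min\Big\{\sum_{I\in\mathcal I}p_Ie_I:\ p_I\ge0,\ \sum_{I\in\mathcal I}p_I=1,\ \sum_{I\in\mathcal I}p_I\ell_I\ge0\Big\}.$$
This program is feasible by Lemma \ref{lp}. Clearly $\theta$ is rational, $\theta\ge1$, and $\theta=1$ if and only if $\kappa\ge0$.

To describe the constants, consider adding a vertex to a complete bipartite graph with sides $\sqrt m/\tau$ and $\tau\sqrt m$, joined to proportions $\alpha,\beta\in[0,1]$ of the two sides. We define the \emph{gain} and the \emph{cost} of the pair $(\alpha,\beta)$ by
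$$g_\tau(\alpha,\beta):=\alpha\beta-\frac{\alpha(1-\alpha)}{2\tau}-\frac{\tau\beta(1-\beta)}2,\qquad
\varphi_\tau(\alpha,\beta):=\frac1{\aut}\sum_{(v,S,T)}\alpha^{d_S(v)}\beta^{d_T(v)}\tau^{|T|-|S|}.$$
The sum runs over $v\in V(F)$ and ordered partitions $(S,T)$ of $V(F)\setminus\{v\}$ into independent sets. Let $B_\tau(q)$ be the infimum of the total cost of a finite list of pairs with total gain at least $q$. Put
$$B_F(q):=\inf_{\tau>0}B_\tau(q),\qquad \psi(\tau):=\frac2{\aut}\sum_{I:\,e_I=1}\tau^{\ell_I+1}.$$
This optimization over exceptional vertices is modeled on that of Pikhurko and Yilma \cite{PY}.

If $\theta>1$, Lemma \ref{lp} provides $\nu\in(0,1)$ with $e_I\ge\theta+\nu\ell_I$ for all $I\in\mathcal I$. Let $\mathcal I_0\subseteq\mathcal I$ consist of the sets giving equality. Define
$$\gamma_F:=\begin{cases}
\inf\{\varphi_\tau(\alpha,\beta)/g_\tau(\alpha,\beta):\ \tau>0,\ g_\tau(\alpha,\beta)>0\}&\text{if }\theta=1,\\[1mm]
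\dfrac{2^\theta}{\aut}\,\inf_{\tau>0}\sum_{I\in\mathcal I_0}\tau^{\ell_I}&\text{if }\theta>1.
\end{cases}$$

\begin{thm}\label{sharp}
Let $F$ be color-critical with $\chi(F)=3$. Then $\gamma_F>0$. If $q\to\infty$ and $q=o(\sqrt m)$, then
$$h_F(m,\sqrt m+q)\ge(\gamma_F-o(1))\,q^\theta m^{(f-\theta)/2}.$$
Asymptotic equality holds for $q\le m^{c}$, where $c=c(F)>0$. It holds in the whole range if $\theta=1$, or if every maximal independent set of $F$ belongs to $\mathcal I$.
\end{thm}

Thus the linear law of \cite{CL} extends to chromatic number three exactly when $\kappa\ge0$. For an odd cycle we have $\varphi_\tau(\alpha,\beta)=\alpha\beta$, so $\theta=\gamma_F=1$.

\subsection{Color-critical graphs at the threshold}

Let $H$ be a graph on $a\ge1$ vertices, possibly with isolated vertices, and put $b=(m-e(H))/a$. Let $\inj(J,H)$ count the edge-preserving injections from $J$ to $H$. Define
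$$\rho(H,m):=\lambda_{\max}\begin{pmatrix}A(H)&\sqrt b\,\mathbf 1\\ \sqrt b\,\mathbf 1^{\top}&0\end{pmatrix},\qquad
P_F(H,m):=\frac1{\aut}\sum_{I\text{ independent}}b^{|I|}\inj(F-I,H).$$
If $b$ is an integer, the join $H\vee\overline{K_b}$ has $m$ edges and spectral radius $\rho(H,m)$. It contains $(1-O(1/b))P_F(H,m)$ copies of $F$.

Call $H$ \emph{safe} if it contains no graph $F-I$ with $I$ independent. Since $F$ is color-critical, a safe graph with an edge has fewer than $f$ vertices. Let $\rho_F(m)$ and $q_F$ be the maxima of $\rho(H,m)$ and of $e(H)/|H|$ over safe graphs. Then $\rho_F(m)=\sqrt m+q_F+o(1)$, and $F$-free joins attain $\rho_F(m)$ for infinitely many $m$. The role of joins in the $F$-free problem was established by Li, Liu and Zhang \cite{LLZ2}.

\begin{thm}\label{threshold}
Let $F$ be color-critical with $\chi(F)=3$. Let either $\lambda=\rho_F(m)$ and $q=q_F$, or $\lambda=\sqrt m+q$ with a constant $q>q_F$.

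{\rm(i)} If $q=0$, then $\theta=1$ and $\liminf_{m\to\infty}h_F(m,\lambda)/m^{(f-2)/2}=\min_{\tau\ge1/2}\psi(\tau)$.

{\rm(ii)} If $q>0$ and $\theta=1$, then
$$\liminf_{m\to\infty}\frac{h_F(m,\lambda)}{m^{(f-1)/2}}
=\min\Big\{B_F(q),\ \inf_H\lim_{m\to\infty}\frac{P_F(H,m)}{m^{(f-1)/2}}\Big\}>0,$$
where $H$ ranges over the graphs with $\rho(H,m)>\lambda$ for all large $m$. If $\kappa>0$, then $h_F(m,\lambda)=(B_F(q)+o(1))m^{(f-1)/2}$.

{\rm(iii)} If $\theta>1$, let $J_m$ be the minimum of $P_F(H,m)$ over all $H$ with $|H|\le\sqrt m/4$ and $\rho(H,m)>\lambda$. Then $h_F(m,\lambda)\ge(1-o(1))J_m>0$. Conversely, some $m$-edge graph with spectral radius greater than $\lambda-o(1)$ has at most $(1+o(1))J_m$ copies of $F$.
\end{thm}

For the triangle, $\psi(\tau)=\tau$, and (i) gives the constant $1/2$ of \cite{NZ}. The odd cycles of \cite{LLS} fall under (ii). The next two results evaluate the minimum in (iii).

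\begin{cor}\label{step}
Let $F$ be color-critical with $\chi(F)=3$. For all but finitely many $q>q_F$, we have $h_F(m,\sqrt m+q)=\Theta(m^{\omega(q)})$, where $\omega(q)$ is a step function taking finitely many rational values.
\end{cor}

Let $K_{s,t}^+$ be $K_{s,t}$ with an edge added to the part of size $s$.

\begin{cor}\label{kst}
Let $F=K_{s,t}^+$, where $t\ge2$ and $r:=s-t-1\ge1$. Then $\rho_F(m)=\rho(K_t,m)$ for large $m$, and
$$h_F(m,\rho_F(m))=\Theta(m^{t+ry}),\qquad\text{where } y=\max\Big\{\frac r{2r+t},\ \frac{r-1/2}{2r+t-2}\Big\}.$$
For every fixed $q>(t-1)/2$, we have $h_F(m,\sqrt m+q)=\Theta\big(m^{t+r^2/(2r+t-1)}\big)$.
\end{cor}

For $K_{4,2}^+$ these exponents are $9/4$ and $7/3$.

\section{Preliminaries}

\subsection{Estimating $\rho(H,m)$, $\theta$ and $B_\tau(q)$}

\begin{lem}\label{join}
Let $H$ have $a\le\sqrt m/4$ vertices and average degree $d$, and put $\lambda=\rho(H,m)$.

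{\rm(i)} We have $m=\lambda^2-d\lambda+e(H)-R$, where $0\le R\le\frac2a\sum_vd_H(v)^2$.

{\rm(ii)} We have $\lambda-\sqrt m=\big(1+O(a/\sqrt m)\big)\,e(H)/a$.

{\rm(iii)} Some $m$-edge graph $G$ satisfies $\rho(G)\ge\lambda-O(a/\sqrt m)$ and $N_F(G)\le(1+O(a/m))P_F(H,m)$.
\end{lem}

\begin{proof}
Let $\mathbf u=\mathbf 1/\sqrt a$ and $\mathbf g=A(H)\mathbf u-d\mathbf u$, and let $A'$ be the compression of $A(H)$ to $\mathbf u^\perp$. Note that $\lambda\ge\sqrt{ab}\ge2a\ge2\|A'\|$. Eliminating all coordinates of the Perron vector except the one along $\mathbf u$ gives
$$\lambda^2=d\lambda+ab+R,\qquad R=\lambda\,\mathbf g^\top(\lambda-A')^{-1}\mathbf g\in[0,2\|\mathbf g\|^2].$$
This proves (i). Hence $\lambda^2-m=d\lambda+O(ad)$, and (ii) follows since $\lambda=\sqrt m+O(a)$.

For (iii), take $G$ between $H\vee\overline{K_{\lfloor b\rfloor}}$ and $H\vee\overline{K_{\lceil b\rceil}}$. Replacing $b$ by $\lfloor b\rfloor$ changes the defining matrix by at most $\sqrt{a/b}$ in norm.
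\end{proof}

In the next two lemmas $F$ is color-critical with $\chi(F)=3$. For the rest of the paper, fix an independent set $I_0$ with $e_{I_0}=1$ and $\ell_{I_0}=\kappa$, and an end $v_0$ of the edge of $F-I_0$. Thus $|I_0|=(f-1+\kappa)/2$.

\begin{lem}\label{lp}
The program defining $\theta$ is feasible. If $\kappa<0$, there is $\nu\in(0,1)$ with $e_I\ge\theta+\nu\ell_I$ for all $I\in\mathcal I$, and $\gamma_F>0$.
\end{lem}

\begin{proof}
We may assume $\kappa<0$. The set $I_1=V(F)\setminus(I_0\cup\{v_0\})$ is independent, and all edges of $F-I_1$ contain $v_0$. So $I_1\in\mathcal I$, and $\ell_{I_1}=e_{I_1}-1-\kappa\ge e_{I_1}$. This gives feasibility.

Linear programming duality provides $\nu\ge0$ satisfying the stated inequalities. Since $\theta>1$, the inequality for $I_0$ gives $\nu>0$, and that for $I_1$ gives $\nu<1$. By complementary slackness, an optimal distribution $(p_I)$ is supported on $\mathcal I_0$ and has $\sum p_I\ell_I=0$. Hence $\sum_{I\in\mathcal I_0}\tau^{\ell_I}\ge\sum p_I\tau^{\ell_I}\ge1$ for all $\tau$.
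\end{proof}

\begin{lem}\label{cost}
{\rm(i)} We have $\aut\,\varphi_\tau(\alpha,\beta)\ge\tau^\kappa\alpha\beta^f+\tau^{-\kappa}\alpha^f\beta$.

{\rm(ii)} The function $B_\tau$ is nondecreasing and subadditive, and $B_\tau=B_{1/\tau}$. There is $c>0$ such that
$$c\,\tau^\kappa q\le B_\tau(q)\le\frac{\psi(\tau)}{\tau-1/2}\,q\qquad\text{for all }\tau\ge1,\ q>0.$$
If $\kappa\ge0$, then $B_F(q)\ge\gamma_Fq>0$.
\end{lem}

\begin{proof}
For (i), keep the two terms with $v=v_0$ and $I_0\in\{S,T\}$.

The first assertions of (ii) are immediate from the definition. Let $\tau\ge1$ and $g_\tau(\alpha,\beta)>0$. Then $\alpha>(1-\beta)\tau/2$. So either $\beta\ge1/2$, or $\alpha>1/4$ and $\tau<4$. In both cases (i) gives $\varphi_\tau\ge c\tau^\kappa\alpha\beta\ge c\tau^\kappa g_\tau$. This proves the lower bounds. Next, uniformly for $\tau$ in a compact subset of $(0,\infty)$,
\begin{equation}\label{edge}
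g_\tau(\alpha,1)=\frac\alpha\tau\Big(\tau-\frac12\Big)+O(\alpha^2),\qquad
\varphi_\tau(\alpha,1)=\frac\alpha\tau\,\psi(\tau)+O(\alpha^2).
\end{equation}
For the upper bound, take $n$ pairs $(\alpha,1)$ of gain $q/n$ each, and let $n\to\infty$.
\end{proof}

\subsection{Counting forests}

Estimates of the following kind are well known; see \cite{MV}. We include a short proof.

\begin{lem}\label{forest}
Let $T$ be a forest with at most $f$ vertices, $c$ components and $k$ edges. If $H$ has $a$ vertices and average degree $d\ge4f^2$, then $\inj(T,H)\ge(1-f/\sqrt d)^{3f}a^cd^k$.
\end{lem}

\begin{proof}
Put $D=f\sqrt d/2$. Repeatedly deleting vertices of degree less than $D$ leaves a graph $H'$ with $2e(H')=ad'$, where $d'\ge(1-f/\sqrt d)d$.

Let $T'$ consist of the $c'$ nontrivial components of $T$. Map the root of each component to a vertex of $H'$ chosen proportionally to its degree. Map each child to a uniform neighbor of the image of its parent. Every image then has the same distribution as a root. A given homomorphism has probability $(ad')^{-c'}(d_1\cdots d_n)^{-1}$, where $n=k-c'$ and each $d_i$ is the degree of the image of a fixed vertex. In particular, $\mathbb E[1/d_i]\le1/d'$.

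Given the earlier choices, each new image equals a prescribed vertex with probability at most $1/D$. So the event $\mathcal E$ that the map is injective has probability at least $1-f/\sqrt d$. By H\"older's inequality,
$$\mathbb P(\mathcal E)^{n+1}\le\mathbb E[\mathbf 1_{\mathcal E}\,d_1\cdots d_n]\prod_{i=1}^n\mathbb E[1/d_i]\le\frac{\inj(T',H')}{(ad')^{c'}(d')^{n}}.$$
Finally, each isolated vertex of $T$ has at least $a-f$ available images.
\end{proof}

\subsection{Stability}

Write $d(G,K)=|E(G)\triangle E(K)|$, and let $K_{U,V}$ be the complete bipartite graph with parts $U$ and $V$.

\begin{lem}[Fang, Lin and Zhai \cite{FLZ}]\label{stab}
Let $\chi(F)=3$ and $\varepsilon>0$. There is $\eta>0$ such that, for large $m$, every $m$-edge graph $G$ with $\rho(G)\ge\sqrt m$ and $N_F(G)\le\eta m^{f/2}$ satisfies $d(G,K_{U,V})\le\varepsilon m$ for some disjoint $U,V\subseteq V(G)$.
\end{lem}

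We prove our lower bounds for sequences of graphs $G$ with $m\to\infty$ and $\rho:=\rho(G)>\sqrt m$, passing to subsequences freely. We may always assume $N_F(G)=o(m^{f/2})$. By Lemma \ref{stab}, $d(G,K_{U,V})\le\delta m$ with $1/m\le\delta=o(1)$. Let $u=|U|\le v=|V|$. We call the sequence \emph{unbalanced} if $u=o(v)$, and \emph{balanced} if $u=\Theta(v)$.

Let $\mathbf x$ be a nonnegative unit eigenvector for $\rho$. Write $x_*$ for its largest entry and $x(S)=\sum_{w\in S}x_w$. Let $\mathbf x_0=\mathbf 1_U/\sqrt{2u}+\mathbf 1_V/\sqrt{2v}$. The matrix $A(G)-A(K_{U,V})$ has norm at most $\sqrt{2\delta m}$, and $A(K_{U,V})$ is negative semidefinite on $\mathbf x_0^\perp$. Therefore
\begin{equation}\label{close}
\rho=(1+O(\sqrt\delta))\sqrt m,\qquad\|\mathbf x-\mathbf x_0\|=O(\sqrt\delta).
\end{equation}
Applying the eigenvalue equation twice gives, for every vertex $w$,
\begin{equation}\label{two}
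\rho^2x_w\le d_V(w)x(U)+d_U(w)x(V)+2\delta m\,x_*.
\end{equation}

\section{Proof of Theorem \ref{order}}

The first lemma replaces an unbalanced graph by a join, with no loss at all in the spectral radius. For bounded $u$, a related resolvent comparison appears in \cite{LLS}.

\begin{lem}\label{unb}
In an unbalanced sequence, $G$ has an induced subgraph $H$ on $o(\sqrt m)$ vertices with
$$\rho(H,m)\ge\rho(G)\qquad\text{and}\qquad N_F(G)\ge(1-o(1))P_F(H,m).$$
\end{lem}

\begin{proof}
It suffices to obtain the factor $1-O(\varepsilon)$ for each small fixed $\varepsilon>0$. Put $\mu=1/\sqrt{2u}$.

\medskip\textbf{Step 1: Choice of $H$.}
By \eqref{close}, $x(U)=(1+o(1))u\mu$. Also $u\,x(V)\le u\sqrt v=o(m\mu)$. So \eqref{two} gives first $x_*\le(1+o(1))\mu$, and then
\begin{equation}\label{deg}
x_w\le\big(d_V(w)/v+o(1)\big)\mu\qquad\text{for all }w.
\end{equation}
Let $A=\{w:x_w\ge(1-\varepsilon)\mu\}$, $H=G[A]$, $a=|A|$ and $\sigma=x(A)$. By \eqref{close}, $|A\triangle U|=o(u)$ and $\sigma/a=(1+o(1))\mu$. In particular, $b=(m-e(H))/a=(1+o(1))v$.

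By \eqref{deg}, any $f$ or fewer vertices of $A$ have $(1-O(\varepsilon))b$ common neighbors outside $A$. Hence each embedding of $F-I$ in $H$ extends in at least $(1-O(\varepsilon))b^{|I|}$ ways to an embedding of $F$ that sends $I$ outside $A$. This proves the bound on $N_F(G)$.

\medskip\textbf{Step 2: Edges outside $H$.}
Let $Z=V(G)\setminus A$, and put $\sigma_z=x(N(z)\cap A)$ for $z\in Z$. The entries of $\mathbf x$ on $A$ differ by a factor of at most $2$. With $p=d_A(z)/a$, this gives $\sigma_z/\sigma\le2p/(1+p)\le\sqrt p$. That is,
\begin{equation}\label{cross}
\sigma_z^2\le d_A(z)\,\sigma^2/a.
\end{equation}

Let $M=\{z\in Z:x_z\ge\varepsilon\mu/2\}$, so that $|M|\le8u/\varepsilon^2=o(v)$. By \eqref{deg}, each vertex of $M$ has at least $\varepsilon v/4$ neighbors in $Z\setminus M$. An edge $zz'$ of $G[Z]$ always has $x_z+x_{z'}\le2\mu$. If it does not lie inside $M$, then $x_z+x_{z'}\le(1-\varepsilon/2)\mu\le\sigma/a-\varepsilon\mu/4$. Therefore
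\begin{equation}\label{inside}
\sum_{zz'\in E(G[Z])}\Big(x_z+x_{z'}-\frac\sigma a\Big)\le|M|^2\mu-|M|\frac{\varepsilon^2v\mu}{16}\le0.
\end{equation}

\medskip\textbf{Step 3: Comparison with the join.}
The eigenvalue equations on $Z$, together with \eqref{cross} and \eqref{inside}, give
$$\rho\sum_{z\in Z}x_z\sigma_z\le\sum_{z\in Z}\sigma_z^2+\sigma\sum_{zz'\in E(G[Z])}(x_z+x_{z'})\le(m-e(H))\frac{\sigma^2}a=b\sigma^2.$$
Let $\mathbf y=\mathbf x|_A$. The equations on $A$ now give $\rho\|\mathbf y\|^2\le\mathbf y^\top A(H)\mathbf y+b\sigma^2/\rho$. Hence $(\mathbf y,\sqrt b\,\sigma/\rho)$ has Rayleigh quotient at least $\rho$ for the matrix defining $\rho(H,m)$.
\end{proof}

In the balanced case, we distribute the excess among single edges and exceptional vertices.

\begin{lem}\label{bal}
In a balanced sequence, put $\eta=\delta^{1/4}$. There are disjoint sets $A,B,Z^+\subseteq V(G)$ with the following properties, where $a=|A|$, $b=|B|$, $\tau=\sqrt{b/a}$, $\alpha_z=d_A(z)/a$ and $\beta_z=d_B(z)/b$.

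{\rm(i)} We have $ab=(1+o(1))m$, $\tau=\Theta(1)$ and $|Z^+|=o(\sqrt m)$. There are $O(\eta^3m)$ nonadjacent pairs between $A$ and $B$, and each vertex lies in $o(\sqrt m)$ of them.

{\rm(ii)} Uniformly over $z\in Z^+$, we have $\alpha_z\beta_z=\Omega(\eta)$ and $\max\{\alpha_z,\beta_z\}\ge1/4$.

{\rm(iii)} With uniform error terms,
$$\rho-\sqrt m\le\Big(\tau-\frac12+o(1)\Big)\frac{e(A)}{\sqrt m}+\Big(\frac1\tau-\frac12+o(1)\Big)\frac{e(B)}{\sqrt m}+\sum_{z\in Z^+}\big(g_\tau(\alpha_z,\beta_z)+o(\alpha_z\beta_z)\big).$$
\end{lem}

\begin{proof}
\textbf{Step 1: The partition.}
Let $A=\{w:|N(w)\triangle V|\le\eta\sqrt m\}$ and $B=\{w:|N(w)\triangle U|\le\eta\sqrt m\}$, and let $Z$ be the set of remaining vertices. At most $2\eta^3\sqrt m$ vertices lie in more than $\eta\sqrt m$ pairs of $E(G)\triangle E(K_{U,V})$. They include $A\triangle U$, $B\triangle V$, and every vertex of $Z$ of degree greater than $\eta\sqrt m$. This proves the assertions of (i) about $A$ and $B$, with $ab=(1+O(\eta^3))m$ and $\tau\ge1-o(1)$.

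By \eqref{two}, $x_*=O(m^{-1/4})$. By \eqref{close},
\begin{equation}\label{l2}
\big\|\mathbf x-\mathbf 1_A/\sqrt{2a}-\mathbf 1_B/\sqrt{2b}\big\|=O(\eta^{3/2}).
\end{equation}
The eigenvalue equation then gives $x_w=(1+O(\eta))/\sqrt{2a}$ on $A$ and $x_w=(1+O(\eta))/\sqrt{2b}$ on $B$.

\medskip\textbf{Step 2: Distributing the excess.}
Put $\rho_0=\sqrt{ab}$ and $\xi=1/(\sqrt m+\rho_0)$. Let $E^+=E(G)\setminus E(K_{A,B})$ and $E^-=E(K_{A,B})\setminus E(G)$. We have $\sqrt m=\rho_0+\xi(|E^+|-|E^-|)$ and $2x(A)x(B)\le\rho_0(1-\sum_{z\in Z}x_z^2)$. Hence
\begin{equation}\label{key}
\rho-\sqrt m\le\sum_{ww'\in E^+}(2x_wx_{w'}-\xi)-\sum_{ww'\in E^-}(2x_wx_{w'}-\xi)-\rho_0\sum_{z\in Z}x_z^2.
\end{equation}
On $E^-$ we have $2x_wx_{w'}=(1+o(1))/\sqrt m>\xi$, so the second sum may be dropped. The edges inside $A$ and $B$ give the first two terms of (iii).

Let $Z_0=\{z\in Z:d_G(z)\le c_0\sqrt m\}$, where $c_0>0$ is a small constant. Then $x_z\le c_0x_*$ on $Z_0$, so each edge meeting $Z_0$ contributes at most $-\xi/2$ to \eqref{key}. The set $Z_1=Z\setminus Z_0$ has at most $2\eta^3\sqrt m$ vertices. Thus the edges inside $Z_1$ contribute at most $O(\eta^3)$ per vertex.

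For $z\in Z_1$, put $\sigma_z=x(N(z)\setminus Z)$ and $\zeta_z=d_{Z_0}(z)/\sqrt m$. By \eqref{l2},
$$2x_z\sigma_z-\rho_0x_z^2\le\frac{\sigma_z^2}{\rho_0}=\frac{\alpha_z^2}{2\tau}+\frac{\tau\beta_z^2}2+\alpha_z\beta_z+O(\eta^{3/2}).$$
Also $\xi(\alpha_za+\beta_zb)=\alpha_z/(2\tau)+\tau\beta_z/2+O(\eta^3)$. So, for a constant $C$, the total contribution of $z$ is at most
$$g_\tau(\alpha_z,\beta_z)-\zeta_z/5+C\eta^{3/2}.$$
Let $Z^+$ be the set of $z\in Z_1$ for which this quantity is positive.

\medskip\textbf{Step 3: The vertices of $Z^+$.}
Each $z\in Z^+$ satisfies
$$\alpha_z(1-\alpha_z)+\beta_z(1-\beta_z)+\zeta_z=O(\alpha_z\beta_z+\eta^{3/2}).$$
Suppose that $\alpha_z\beta_z=o(\eta)$ along a subsequence. Then $(\alpha_z,\beta_z)$ is within $o(\eta)$ of $(0,0)$, $(0,1)$ or $(1,0)$, and $z$ has $o(\eta\sqrt m)$ neighbors in $Z$. This places $z$ in $Z_0\cup A\cup B$, a contradiction.

Hence $\alpha_z\beta_z=\Omega(\eta)$, so $\eta^{3/2}=o(\alpha_z\beta_z)$ and (iii) follows. Moreover, $g_\tau(\alpha_z,\beta_z)\ge-o(\alpha_z\beta_z)$, which gives $\alpha_z\ge(1-o(1))(1-\beta_z)/2$. This completes (ii).
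\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{order}}]
The upper bound holds for every fixed $q>0$. Fix a graph with girth greater than $f$ and average degree at least $4q+4$; such graphs exist by \cite{E}. Let $y$ attain $\omega_F$, with $y=0$ if $\mathcal I=\varnothing$. Let $H$ consist of $\lceil\varepsilon m^y\rceil$ disjoint copies of this graph, where $\varepsilon>0$ is small. Then $\inj(F-I,H)=O(|H|^{c_I})$ for $I\in\mathcal I$, and $\inj(F-I,H)=0$ otherwise. Lemma \ref{join} supplies the required $m$-edge graph.

For the lower bound, let $\rho(G)>\sqrt m+q$.

\medskip\noindent\textbf{Case 1. The sequence is unbalanced.}
By Lemma \ref{join}(ii), the graph $H$ of Lemma \ref{unb} has average degree at least $(2-o(1))q\ge4f^2$. Write $|H|=m^y$, where $0\le y\le1/2$. Lemma \ref{forest} gives $P_F(H,m)=\Omega(m^{(1-y)|I|+yc_I})$ for every $I\in\mathcal I$, as required.

\medskip\noindent\textbf{Case 2. The sequence is balanced.}
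Apply Lemma \ref{bal}. Let $Z_A=\{z\in Z^+:\beta_z\ge1/4\}$ and $Z_B=Z^+\setminus Z_A$. Let $H_A$ be the graph on $A\cup Z_A$ formed by the edges of $G$ with an end in $A$, and define $H_B$ in the same way. Since $g_\tau(\alpha,\beta)\le\alpha\beta$, part (iii) gives
$$q\le(1+o(1))\big(e(H_A)/a+e(H_B)/b\big).$$
Assume that $e(H_A)\ge qa/3$; the other case is symmetric.

Fix $I\in\mathcal I$, and map $I$ into $B$ uniformly at random. Let $H'$ be the subgraph of $H_A$ induced by the common neighbors of the image. Then $|H'|=(1+o(1))a$. The ends of any edge of $H_A$ have at least $b/5$ common neighbors in $B$, so the edge lies in $H'$ with probability at least $5^{-f}$. Thus, with probability at least $5^{-f}/2-o(1)$, the map is injective and $e(H')\ge5^{-f}e(H_A)/2$. In that event $H'$ has average degree at least $5^{-f}q/4\ge4f^2$.

Lemma \ref{forest} now gives $N_F(G)=\Omega(b^{|I|}a^{c_I})=\Omega(m^{(|I|+c_I)/2})$. The largest of these exponents is at least $\omega_F$.
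\end{proof}

\section{Proofs of Theorems \ref{sharp} and \ref{threshold}}

From now on, $F$ is color-critical with $\chi(F)=3$. We first settle the balanced case.

\begin{lem}\label{count}
In a balanced sequence, with $\tau$ as in Lemma \ref{bal}, we have
$$N_F(G)\ge(1-o(1))B_\tau(\rho-\sqrt m)\,m^{(f-1)/2}\quad\text{and}\quad
N_F(G)\ge\Big(\inf_{\tau'\ge1/2}\psi(\tau')-o(1)\Big)m^{(f-2)/2}.$$
\end{lem}

\begin{proof}
Fix $z\in Z^+$ and a triple $(v,S,T)$ from the definition of $\varphi_\tau$. Map $v$ to $z$. Map $S$ into $A$ and $T$ into $B$ at random, sending the neighbors of $v$ into $N(z)$. A given edge of $F-v$ lands on a nonadjacent pair with probability $O(\eta^3/(\alpha_z\beta_z))=o(1)$. Two images coincide with probability $O(1/(\eta\sqrt m))=o(1)$. So at least $(1-o(1))\varphi_\tau(\alpha_z,\beta_z)m^{(f-1)/2}$ copies of $F$ consist of $z$ and a subgraph of $K_{A,B}$.

Similarly, by Lemma \ref{bal}(i), each edge inside $A$ lies in $(\psi(\tau)-o(1))m^{(f-2)/2}$ copies whose other edges all join $A$ to $B$. For edges inside $B$, replace $\tau$ by $1/\tau$. All the copies counted are distinct.

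Form a list containing $(\alpha_z,\beta_z)$ for each $z\in Z^+$, a pair $(1/a,1)$ for each edge inside $A$, and a pair $(1,1/b)$ for each edge inside $B$. Let $\Phi$ be its total cost. By \eqref{edge}, $N_F(G)\ge(1-o(1))\Phi m^{(f-1)/2}$.

Lemmas \ref{cost}(i) and \ref{bal}(ii) give $\varphi_\tau(\alpha_z,\beta_z)=\Omega(\alpha_z\beta_z)$. By Lemma \ref{bal}(iii) and \eqref{edge}, the list therefore has gain at least $\rho-\sqrt m-o(\Phi)$. Lemma \ref{cost}(ii) yields $B_\tau(\rho-\sqrt m)\le\Phi+o(\Phi)$, which is the first bound.

Since $\rho>\sqrt m$, some term in Lemma \ref{bal}(iii) is positive. A vertex of $Z^+$ gives $\Omega(\eta m^{(f-1)/2})$ copies, and $\eta\sqrt m\to\infty$. Otherwise, either $A$ contains an edge and $\tau\ge1/2-o(1)$, or $B$ contains an edge and $1/\tau\ge1/2-o(1)$. This proves the second bound.
\end{proof}

\begin{lem}\label{build}
Fix $\tau$ with $\tau^2$ rational. Consider a list of $N$ pairs from a fixed finite subset of $[0,1)^2$, where $1\le N=o(\sqrt m)$. If its total gain is $\Gamma$ and its total cost is $\Phi$, then some $m$-edge graph $G$ satisfies
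$$\rho(G)\ge\sqrt m+\Gamma-o(N)\qquad\text{and}\qquad N_F(G)\le(\Phi+o(N))m^{(f-1)/2}.$$
\end{lem}

\begin{proof}
For each pair $(\alpha,\beta)$, reserve $\lfloor\alpha\sqrt m/\tau\rfloor+\lfloor\beta\tau\sqrt m\rfloor$ edges. This leaves $M=(1-o(1))m$ edges. Write $\tau^2=i/j$, and consider $a=\lceil\sqrt M/\tau\rceil+jn$ and $b=\lceil\tau\sqrt M\rceil-in$ for $n=0,1,\dots$. Initially $0\le ab-M=O(\sqrt m)$, and the $n$th step decreases $ab$ by $2ijn+O(1)$. So for some $n=O(m^{1/4})$ we have $0\le M-ab=O(m^{1/4})$.

Take $K_{a,b}$ together with $M-ab$ isolated edges. For each pair, add a new vertex $z$ joined to the two sides by its reserved edges. Give weights $1/\sqrt{2a}$ and $1/\sqrt{2b}$ to the two sides. Give $z$ the weight $\sigma_z/\rho_0$, where $\rho_0=\sqrt{ab}$ and $\sigma_z$ is the total weight of its neighbors. Since $\sum_z\sigma_z^2=o(m)$, the Rayleigh quotient is $\rho_0+(1-o(1))\sum_z\sigma_z^2/\rho_0$. Also $\sqrt m\le\rho_0+(m-ab)/(2\rho_0)$. Subtracting gives the spectral bound.

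Every copy of $F$ uses a new vertex. Those using two new vertices, or one of the isolated edges, number $O(N(N+m^{1/4})m^{(f-2)/2})$. The others number at most $(\Phi+o(N))m^{(f-1)/2}$.
\end{proof}

Gain and cost are continuous, so the restrictions on $\tau$ and on the pairs can always be met by an arbitrarily small perturbation. We also use the identity
\begin{equation}\label{mono}
(m/a)^{|I|}a^{c_I}d^{e_I}=m^{f/2}(\sqrt m/a)^{\ell_I}(d/\sqrt m)^{e_I}.
\end{equation}

\begin{lem}\label{large}
Let $\kappa\ge0$ and $q>0$. If $|H|\to\infty$, $|H|=o(\sqrt m)$ and $e(H)\ge(1-o(1))q|H|$, then $P_F(H,m)\ge(1-o(1))B_F(q)m^{(f-1)/2}$.
\end{lem}

\begin{proof}
Let $n_0$ be the number of independent sets $I$ with $e_I=1$ and $\ell_I=\kappa$. By \eqref{mono}, these sets contribute at least
$$(1-o(1))\frac{2n_0}{\aut}\Big(\frac{\sqrt m}{|H|}\Big)^{\kappa}q\,m^{(f-1)/2}.$$
If $\kappa>0$, this suffices because $B_F(q)=O(q)$. If $\kappa=0$, letting $\tau\to\infty$ in Lemma \ref{cost}(ii) gives $B_F(q)\le2n_0q/\aut$.
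\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{sharp}}]
Lemmas \ref{lp} and \ref{cost} show that $\gamma_F>0$.

\medskip\noindent\textbf{Case 1. $\theta=1$.}
Recall that $B_F(q)\ge\gamma_Fq$. For balanced sequences the lower bound follows from Lemma \ref{count}. For unbalanced ones it follows from Lemmas \ref{unb}, \ref{join}(ii) and \ref{large}. For the upper bound, choose $\tau$ and a pair with gain $g>0$ and cost at most $(\gamma_F+\varepsilon)g$. Apply Lemma \ref{build} to $\lceil(1+\varepsilon)q/g\rceil$ copies of this pair.

\medskip\noindent\textbf{Case 2. $\theta>1$.}
Put $d=2q$ and $\zeta=d/\sqrt m=o(1)$. By Lemmas \ref{count} and \ref{cost}, a balanced sequence has $\Omega(\zeta m^{f/2})$ copies of $F$. This is of larger order than $\zeta^\theta m^{f/2}$.

In an unbalanced sequence, the graph $H$ of Lemma \ref{unb} has average degree at least $(1-o(1))d$. Put $a=|H|$, and define $\tau$ by $\sqrt m/a=\tau\zeta^{-\nu}$. Lemma \ref{forest} and \eqref{mono} give
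$$P_F(H,m)\ge(1-o(1))\frac{\zeta^\theta m^{f/2}}{\aut}\sum_{I\in\mathcal I_0}\tau^{\ell_I}\ge(\gamma_F-o(1))q^\theta m^{(f-\theta)/2}.$$

For the upper bound, fix $\tau>0$ and a small $\varepsilon>0$, and put $a=\lfloor\sqrt m\,\zeta^\nu/\tau\rfloor$. Since $0<\nu<1$, we have $d=o(a)$ and $a=o(\sqrt m)$. Let $H$ be a binomial random graph on $a$ vertices with edge probability $(1+\varepsilon)d/a$. By \eqref{mono}, every independent set $I$ satisfies
$$\mathbb E\big[(m/a)^{|I|}\inj(F-I,H)\big]\le(1+O(\varepsilon))\,m^{f/2}\tau^{\ell_I}\zeta^{e_I-\nu\ell_I}.$$
By Markov's inequality, the following holds with probability $\Omega(\varepsilon)$. The sets in $\mathcal I_0$, together with all independent sets satisfying $e_I-\nu\ell_I>\theta$, contribute at most
$$(1+O(\varepsilon))\frac{\zeta^\theta m^{f/2}}{\aut}\sum_{I\in\mathcal I_0}\tau^{\ell_I}$$
to $P_F(H,m)$. This accounts for every member of $\mathcal I$. There are two ways to deal with the other independent sets.

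Suppose that $q\le m^{(1-\nu)/(4f)}$. The expected number of cycles of length at most $f$ is $O(d^f)=o(a)$. Delete an edge from each of them. Then the sets outside $\mathcal I$ contribute nothing.

Suppose instead that all maximal independent sets lie in $\mathcal I$. Removing from $I$ a vertex of degree $k$ increases $e_I-\nu\ell_I$ by $k(1-\nu)+2\nu>0$. So every set outside $\mathcal I$ has already been counted.

In both cases, $e(H)\ge(1+\varepsilon/2)qa$ with probability $1-o(1)$. Lemma \ref{join} then gives an $m$-edge graph with spectral radius greater than $\sqrt m+q$. Letting $\varepsilon\to0$ and optimizing $\tau$ completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{threshold}}]
For large $m$ we have $\lambda\ge\rho_F(m)$. So no graph $H$ with $\rho(H,m)>\lambda$ is safe.

\medskip
(i) Here $\lambda=\sqrt m$ and $K_2$ is not safe. Hence $F-I=K_2$ for some independent $I$, and $\kappa\ge\ell_I=f-3\ge0$. In an unbalanced sequence, the graph $H$ has an edge. So $N_F(G)=\Omega((m/|H|)^{f-2})$, which is of larger order than $m^{(f-2)/2}$. Balanced sequences are covered by Lemma \ref{count}.

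Conversely, add an edge to the side of size $a$ in $K_{a,b}$, where $\sqrt{b/a}\to\tau>1/2$. The spectral radius is at least $\sqrt{ab}+1/a>\sqrt{ab+1}$. The number of copies of $F$ is $(\psi(\tau)+o(1))m^{(f-2)/2}$.

\medskip
(ii) In a balanced sequence, $N_F(G)\ge(B_F(q)-o(1))m^{(f-1)/2}$ by Lemmas \ref{count} and \ref{cost}(ii). By Lemmas \ref{unb} and \ref{large}, the same holds in an unbalanced sequence with $|H|\to\infty$.

Otherwise we may assume that $H$ is fixed, and $N_F(G)\ge(1-o(1))P_F(H,m)$. The function $\rho(H,m)-\lambda$ is semialgebraic in $m$, so its sign is eventually constant. Thus $H$ occurs in the infimum. Moreover, $H$ contains some $F-I$ with $|I|\ge|I_0|=(f-1+\kappa)/2$. Indeed, if $|H|\ge f-|I_0|$ we can take $I=I_0$. If not, any $I$ witnessing that $H$ is not safe will do. Hence $\lim P_F(H,m)/m^{(f-1)/2}$ is positive, and it is infinite if $\kappa>0$. This proves the lower bounds and their positivity.

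Applying Lemma \ref{build} to a fixed list of gain greater than $q$ and cost close to $B_F(q)$ gives $h_F(m,\lambda)\le(B_F(q)+o(1))m^{(f-1)/2}$. For each $H$ in the infimum, the joins $H\vee\overline{K_b}$ give $h_F(m,\lambda)\le P_F(H,m)$ for infinitely many $m$.

\medskip
(iii) Here $\kappa<0$, and $q>0$ by (i). We have
$$(1-y)|I|+yc_I=\frac{f-e_I}2+\Big(\frac12-y\Big)\ell_I.$$
Taking $y$ slightly below $1/2$ shows that $\omega_F<(f-1)/2$. By the construction in the proof of Theorem \ref{order}, both $h_F(m,\lambda)$ and $J_m$ are therefore $o(m^{(f-1)/2})$. By Lemma \ref{count}, no sequence of minimizing graphs is balanced. Lemma \ref{unb} now gives $h_F(m,\lambda)\ge(1-o(1))J_m$.

Let $H$ attain $J_m$. It is not safe, so $J_m>0$. By Lemma \ref{join}(ii), $e(H)=\Omega(|H|)$. Hence $|H|=o(\sqrt m)$, since otherwise $I_0$ would contribute $\Omega(m^{(f-1)/2})$ along a subsequence. Lemma \ref{join}(iii) gives the converse assertion.
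\end{proof}

\section{Proofs of Corollaries \ref{step} and \ref{kst}}

\begin{proof}[\textbf{Proof of Corollary \ref{step}}]
If $\theta=1$, the proof of Theorem \ref{threshold}(ii) gives $\omega(q)=(f-1)/2$. Let $\theta>1$.

A single graph $H$ has \emph{density} $e(H)/|H|$ and \emph{exponent} $\max\{|I|:F-I\subseteq H\}$. A \emph{pattern} is a graph $R$ with a set $K\subsetneq V(R)$ of roots. Let $R^n$ consist of $n$ copies of $R$ glued along $K$. For $J\subseteq R^f$, let $c(J)$ be the largest number of components that remain outside $K$ in a copy of $J$. The pattern has density $\lim e(R^n)/|R^n|$ and exponent
$$\min_{0\le y\le1/2}\ \max\{(1-y)|I|+y\,c(F-I):F-I\subseteq R^f\}.$$
Let $\omega(q)$ be the least exponent of a graph or pattern of density greater than $q$. This function is nondecreasing and takes finitely many values, all rational.

We have $\inj(F-I,R^n)=O(n^{c(F-I)})$. So Lemma \ref{join} gives the upper bound, when applied to $H$ or to $R^n$ with $n=\lceil\varepsilon m^y+1/\varepsilon\rceil$ and small $\varepsilon$.

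For the lower bound, suppose that $\omega(q')=\omega(q)$ for some $q'\in(q_F,q)$. This excludes only finitely many $q$. Let $H$ attain $J_m$, and put $a=|H|$. Then $e(H)\ge(q-o(1))a$. If $a$ is bounded we are done, so let $a\to\infty$. Deleting edges, we may assume that $e(H)=O(a)$.

Pass to a subsequence in which the $i$th largest degree is $(\delta_i+o(1))a$ for every $i$. Fix $k$ with $\sum_{i>k}\delta_i<(q-q')/2$, and let $K$ consist of the $k$ vertices of largest degree. Delete all edges at the vertices ranked $k+1,\dots,k_m$, where $k_m\to\infty$ slowly. This removes at most $(q-q')a/2$ edges, and leaves every degree outside $K$ equal to $o(a)$. We may assume that $H[K]$ is fixed.

A \emph{piece} is a connected graph on at most $f$ vertices outside $K$, together with some edges to $K$. Its copies are required to fix $K$ pointwise. Suppose that a piece with an edge occurs, but has only $o(a)$ edge-disjoint copies along a subsequence. Then pass to that subsequence and destroy all its copies by deleting $o(a)$ edges. After finitely many steps, each piece with an edge either is absent throughout or has $\Omega(a)$ edge-disjoint copies. In the latter case, any vertex outside $K$ lies in $o(a)$ of these copies.

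Let $R$ be a fixed late member of the resulting sequence, so that the pattern $(R,K)$ has density greater than $q'$. A copy of $F-I$ in $R^f$ splits into pieces that occur in $R$. Choosing disjoint copies of these pieces greedily gives $\inj(F-I,H)=\Omega(a^{c(F-I)})$. Hence $J_m=\Omega(m^{\omega(q')})$, and Theorem \ref{threshold}(iii) applies.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{kst}}]
Deleting a maximal independent set from $F$ leaves either $K_2\cup(s-2)K_1$, when the set has size $t$, or $K_{1,t}$, when it has size $t+r$. Hence $\kappa=-r<0$. The graph $K_t$ is safe, and every safe graph has maximum degree at most $t-1$.

A fixed graph $H$ of maximum degree at most $t-1$ satisfies $\rho(H,m)\le\rho(K_t,m)$ for large $m$. If $H$ is not $(t-1)$-regular, this follows from Lemma \ref{join}(ii). If it is, then $\rho(H,m)$ solves $\lambda^2-(t-1)\lambda=m-e(H)$, and $e(H)\ge\binom t2$. Thus $\rho_F(m)=\rho(K_t,m)\le\sqrt m+(t-1)/2$.

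Let $H$ attain $J_m$ at the threshold. Put $a=|H|=o(\sqrt m)$, $\lambda'=\rho(H,m)$ and $k=\inj(K_{1,t},H)$. By Lemma \ref{join}(ii), $e(H)\ge a/3$. Since $\lambda'>\rho(K_t,m)$, Lemma \ref{join}(i) gives
$$(d-t+1)\lambda'>e(H)-R-\binom t2,$$
where $d$ is the average degree of $H$. Here $d-t+1\le k/a$ and $R\le2t^2+4k/a$. Hence $k(\lambda'+4)/a>a/3-3t^2$. For $a\ge18t^2$, this gives $k\ge1$ and $k=\Omega(a^2/\sqrt m)$. For smaller $a$, the preceding paragraph gives $k\ge1$. Therefore
\begin{equation}\label{ks}
J_m=\Omega\Big(m^ta^r+(m/a)^{t+r}\big(1+a^2/\sqrt m\big)\Big),
\end{equation}
where the first term is absorbed by the second when $a$ is bounded. The first term increases with $a$ and the second decreases. They balance at $a=\Theta(m^y)$, which proves the lower bound.

For the upper bound, let $H$ have $a=\Theta(m^y)$ vertices and consist of copies of $K_t$ and about $C(1+a^2/\sqrt m)$ copies of $K_{t+1}$. If $C$ is large, Lemma \ref{join} gives an $m$-edge graph with spectral radius greater than $\sqrt m+(t-1)/2$. Unless $I$ is the part of size $t$, the graph $F-I$ is connected and contains $K_{1,t}$, so it can only be embedded in a copy of $K_{t+1}$. Hence the number of copies of $F$ matches \eqref{ks}.

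For fixed $q>(t-1)/2$, we have $k\ge(d-t+1)a=\Omega(a)$. Thus
$$J_m=\Omega\big(m^ta^r+(m/a)^{t+r}a\big)=\Omega\big(m^{t+r^2/(2r+t-1)}\big).$$
This order is attained when $H$ is a union of cliques of large constant size with $a=\Theta(m^{r/(2r+t-1)})$.
\end{proof}

\section{Concluding remarks}

The fractional exponents arise from two competing kinds of copies in a join $H\vee\overline{K_b}$. When $\kappa<0$, the copies using one edge of $H$ become rarer as $H$ shrinks. The copies that place a large independent set in $\overline{K_b}$ become more numerous. The optimum can therefore lie strictly between the split graphs, where $|H|$ is bounded, and the Tur\'an-like graphs, where $|H|=\Theta(\sqrt m)$.

Three questions remain open. First, for $\theta>1$, we have not evaluated the minimum in Theorem \ref{threshold}(iii) at the threshold for every $F$. Is its order always a rational power of $m$? Second, for the graphs not covered by the last sentence of Theorem \ref{sharp}, we have not determined $h_F$ when $q>m^c$. Short cycles in $H$ eventually become unavoidable in that range, and Lemma \ref{unb} turns the question into an ordinary supersaturation problem for the graphs $F-I$. Third, it would be interesting to find the leading constant in Theorem \ref{order} when $F$ is not color-critical.

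\end{document}
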